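# Tight space bounds for entrywise-transformed low-rank approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n\times d$ matrix $A$, with $n\ge d$, arrives in a turnstile stream. We want a rank-$k$ approximation of $f(A)$, where $f(x)=\log(1+|x|)$ is applied entrywise, with additive squared error $\epsilon\|f(A)\|_F^2$. Jiang, Li, Sun, Wang and Woodruff find the left factor in one pass using $n\cdot\mathrm{poly}(k\epsilon^{-1}\log n)$ space. We show that the space complexity is $\widetilde\Theta(\min\{nk/\epsilon,\,nd\})$. Our algorithm makes one pass and returns both factors. Its sketch does not depend on $f$ and works for every concave nondecreasing function of $|x|$ that vanishes at $0$. Our lower bound holds for any constant number of passes and for every nonlinear $f$ with $f(0)=0$.

## 1. Introduction

Let $n\ge d\ge k\ge1$ and $n\ge2$. A matrix $A\in(\eta\mathbb Z)^{n\times d}$ starts at zero and receives additive updates to its entries, which stay bounded by $\eta\cdot\mathrm{poly}(n)$. This covers both integer data and the precision $\eta=1/\mathrm{poly}(n)$ of [1]. A word has $O(\log n)$ bits. The output is computed from the final memory state. As in [1], this last step may evaluate $f$ and use real arithmetic.

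Write $M=f(A)$. Let $[M]_k$ be a best rank-$k$ approximation of $M$, let $\|\cdot\|$ be the operator norm, and let $\circ$ be the entrywise product. The task in [1] is to output $L\in\mathbb R^{n\times k}$ with orthonormal columns such that

$$\|M-LL^\top M\|_F^2\le\|M-[M]_k\|_F^2+\epsilon\|M\|_F^2. \tag{1}$$

### 1.1 Previous results

Woodruff and Zhong [2] studied (1) in a distributed model. They also proved relative-error lower bounds for several functions $f$. For $f(x)=\log(1+|x|)$, Liang, Song, Wang, Yang and Yang [3] gave a three-pass algorithm with $\widetilde O(nk^3/\epsilon^2)$ space. Its error is $10\|M-[M]_k\|_F^2$ plus an additive term in a norm larger than the Frobenius norm.

The best one-pass result we know is that of Jiang, Li, Sun, Wang and Woodruff [1]. For the same $f$, they achieve (1) with probability $0.7$ in $n\cdot\mathrm{poly}(k\epsilon^{-1}\log n)$ space. They leave the polynomial unspecified. Their algorithm runs order $k/\epsilon$ samplers, each storing at least order $\epsilon^{-6}$ vectors of length $n$, so it uses at least order $nk/\epsilon^7$ words. The second factor requires another pass.

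A better sampler alone would not give our bound through the standard analyses. Even with free access to $M$, the analysis of column sampling followed by an SVD uses $k/\epsilon^2$ columns [4], that is, $nk/\epsilon^2$ numbers. Entry sampling [5], analysed through the operator norm of the noise, also loses at least $\epsilon^{-2}$.

Space $\widetilde O(nk/\epsilon)$ was known for $f(x)=x$, even with relative error [6, 7]. Those algorithms rely on linearity.

### 1.2 New results

**Definition.** Let $K\ge1$. A function $f:\eta\mathbb Z\to\mathbb R$ with $f(0)=0$ is *$K$-admissible* if there is a nondecreasing subadditive $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ such that, for all $x,y\in\eta\mathbb Z$,

$$|f(x)|\ge\omega(|x|),\qquad |f(x)-f(y)|\le K\,\omega(|x-y|).$$

If $g$ is concave and nondecreasing with $g(0)=0$, then $g(|x|)$ is $1$-admissible with $\omega=g$. Examples are $\log(1+|x|)$, $\min\{|x|,T\}$, $\mathbf 1_{x\ne0}$, and $|x|^\alpha$ for $0<\alpha\le1$.

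On the integers, $\log^c(1+|x|)$ is $O_c(1)$-admissible for $c>1$ too. Put $g(t)=\log^c(1+t)$ and $\bar g(t)=\int_0^t\sup_{v\ge u}g'(v)\,du$. Then $\bar g$ is concave and $\bar g-g$ is bounded, so a small multiple of $\bar g$ serves as $\omega$.

**Theorem 1 (one pass).** For $\epsilon\in(0,1)$ and $K\ge1$, there is a randomized linear sketch of $A$ that uses

$$O\!\left(K^2\,\frac{nk}{\epsilon}\,\log^4n\right)$$

words, including its random seeds, and $O(\log^2 n)$ arithmetic operations per update. The sketch does not depend on $f$. For every $A$ and every $K$-admissible $f$, with probability at least $1-n^{-5}$, it yields $L\in\mathbb R^{n\times k}$ with orthonormal columns and $R\in\mathbb R^{k\times d}$ such that

$$\|M-LL^\top M\|_F^2\le\|M-LR\|_F^2\le\|M-[M]_k\|_F^2+\epsilon\|M\|_F^2$$

and

$$\|M-LR\|\le\|M-[M]_k\|+\sqrt{\epsilon/k}\,\|M\|_F.$$

**Theorem 2 (many passes).** Let $f:\mathbb Z\to\mathbb R$ satisfy $f(0)=0$ and not be of the form $f(x)=cx$. There is $c_f>0$ such that the following holds whenever $0<\epsilon\le c_f$ and $k\le c_fd$. Every $p$-pass algorithm that achieves (1) with probability at least $2/3$ uses

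$$\Omega_f\!\left(\frac1p\min\left\{\frac{nk}\epsilon,\ nd\right\}\right)$$

bits. If $f(2)\neq2f(1)$, as for $\log(1+|x|)$, this holds even for insertion-only streams with entries in $\{0,1,2\}$.

Storing $A$ takes $nd$ words. So, in the range of Theorem 2, the two theorems determine the space complexity in bits up to a factor $O(\log^5n)$, for each fixed admissible $f$ that is nonlinear on the integers. We do not close this logarithmic gap. Theorem 1 does not cover functions of superlinear growth.

### 1.3 Ideas and their sources

The algorithm builds a sparse estimate $\widehat M=M+E$ and returns its truncated SVD. In general the excess error of a truncated SVD is *linear* in $\|E\|$. An example is $k=1$, $M=\mathrm{diag}(1,1-\delta)$ and $E=\mathrm{diag}(0,2\delta)$. This linear loss is the source of $\epsilon^{-2}$.

Lemma 3 shows that the excess error is *quadratic* in $\|E\|$, apart from one term. That term sees $E$ only on the singular directions whose singular values are comparable to $\sigma_k(M)$. If there are many such directions, then $\sigma_k(M)$ is small. If there are few, then random noise is small on them.

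The proof starts from an excess-risk identity used by Reiss and Wahl [8]. Isolating the singular values near $\sigma_k$ appears in [9]. The observation that random noise is small on a fixed subspace underlies [10]. A quadratic bound was known for nuclear-norm penalization [11], whose output need not have rank $k$.

A small turnstile sketch recovers entries only approximately, and applying $f$ to approximate values introduces bias. We remove the bias by telescoping over subsampling levels. This is the recursive sketch of Braverman and Ostrovsky [12], which we apply to a whole matrix instead of a scalar sum.

The lower bound shows that any valid $L$ reveals $\Theta(nk)$ inner products of length $\Theta(1/\epsilon)$, at the accuracy of the Gap-Hamming problem [13]. We prove the required communication bound directly. A similar entropy–determinant argument for a Gaussian inner product appears in [14, Lemma S15].

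Below, $C$ denotes a constant that may change from line to line. It is absolute except in Section 4.2, where it may depend on $f$.

## 2. A second-order bound for the truncated SVD

Write $M=\sum_{i\le d}\sigma_iu_iv_i^\top$ with $\sigma_1\ge\sigma_2\ge\cdots$, and extend the $u_i$ to an orthonormal basis of $\mathbb R^n$. Put $\lambda_i=\sigma_i^2$ for $i\le d$ and $\lambda_i=0$ for $i>d$. Define

$$\theta=\lambda_k,\qquad \mathcal I=\{i:\theta/2<\lambda_i<2\theta\},\qquad r=|\mathcal I|.$$

Let $U$ and $V$ have columns $u_i$ and $v_i$ for $i\in\mathcal I$. They depend only on $M$ and $k$, and

$$r\theta\le2\|M\|_F^2. \tag{2}$$

If $r=0$, all terms involving $U$ and $V$ are zero.

**Lemma 3.** Let $\widehat M=M+E$ and $\xi\ge0$. Let $P$ be a rank-$k$ orthogonal projection with $\|P\widehat M\|_F^2\ge\|[\widehat M]_k\|_F^2-\xi$. Then

$$\|M-P\widehat M\|_F^2\le\|M-[M]_k\|_F^2+103\,k\|E\|^2+12\,k\sqrt\theta\,\|U^\top EV\|+2\xi .$$

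*Proof.* Put $P_*=\sum_{i\le k}u_iu_i^\top$ and $D=P-P_*$. Both the rank and the nuclear norm of $D$ are at most $2k$. Define

$$\mathcal R=\|(I-P)M\|_F^2-\|M-[M]_k\|_F^2=-\operatorname{tr}(DMM^\top).$$

Let $a_i=\|Pu_i\|^2$, so that $\sum_ia_i=k$. Then $\|Du_i\|^2$ equals $1-a_i$ for $i\le k$ and $a_i$ for $i>k$. Since $\sum_{i\le k}(1-a_i)=\sum_{i>k}a_i$,

$$\mathcal R=\sum_{i\le k}\lambda_i(1-a_i)-\sum_{i>k}\lambda_ia_i=\sum_{i=1}^n|\lambda_i-\theta|\,\|Du_i\|^2 .$$

For $i\notin\mathcal I$ we have $\max\{\lambda_i,\theta\}\le2|\lambda_i-\theta|$. With $\Pi=UU^\top$ and $\Pi^\perp=I-\Pi$, this gives

$$\|D\Pi^\perp M\|_F^2=\sum_{i\notin\mathcal I}\lambda_i\|Du_i\|^2\le2\mathcal R,$$

$$\|\Pi^\perp D\Pi M\|_F^2\le2\theta\,\|\Pi^\perp D\|_F^2=2\theta\sum_{i\notin\mathcal I}\|Du_i\|^2\le4\mathcal R.$$

Now decompose

$$DM=D\Pi^\perp M+\Pi^\perp D\Pi M+\Pi D\Pi M.$$

The first two terms have rank at most $2k$. Their nuclear norms therefore sum to at most $\sqrt{2k}(\sqrt2+2)\sqrt{\mathcal R}\le5\sqrt{k\mathcal R}$.

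The third term equals $U(U^\top DU\Sigma)V^\top$, where $\Sigma=\mathrm{diag}(\sigma_i)_{i\in\mathcal I}$. Its middle factor has nuclear norm at most $2k\sqrt{2\theta}\le3k\sqrt\theta$. By duality of the nuclear and operator norms,

$$\langle DM,E\rangle\le5\sqrt{k\mathcal R}\,\|E\|+3k\sqrt\theta\,\|U^\top EV\|.$$

The hypothesis on $P$ gives

$$-\xi\le\operatorname{tr}(D\widehat M\widehat M^\top)=-\mathcal R+2\langle DM,E\rangle+\operatorname{tr}(DEE^\top).$$

The last trace is at most $\|PE\|_F^2\le k\|E\|^2$. Using $10\sqrt{k\mathcal R}\,\|E\|\le\mathcal R/2+50k\|E\|^2$, we obtain

$$\mathcal R\le102\,k\|E\|^2+12\,k\sqrt\theta\,\|U^\top EV\|+2\xi.$$

Finally, $\|M-P\widehat M\|_F^2=\|(I-P)M\|_F^2+\|PE\|_F^2$, which adds at most $k\|E\|^2$. ∎

## 3. The sketch

Set $q=2\lceil10\log_2n\rceil$.

### 3.1 Three tools

For a vector $x$, let $x_{-s}$ be $x$ with its $s$ largest-magnitude coordinates set to zero. Put $\Delta_s(x)=\|x_{-s}\|_2/\sqrt s$.

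**Lemma 4 (sparse recovery).** Let $x$ have at most $n^2$ coordinates, all in $\eta\mathbb Z$. There is a linear sketch with $O(s\log n)$ counters, $O(\log n)$ words of seed and $O(\log n)$ update time that returns a $2s$-sparse vector $\hat x$ with coordinates in $\eta\mathbb Z$. With probability at least $1-n^{-10}$, it satisfies $\|\hat x-x\|_\infty\le3\Delta_s(x)$.

*Proof.* Write $\Delta=\Delta_s(x)$. With these resources and this probability, CountSketch [15] returns $x'$ with $\|x'-x\|_\infty\le\Delta$. Each $x'_e$ is a median of an odd number of signed counters, so it lies in $\eta\mathbb Z$. Let $\hat x$ keep the $2s$ largest-magnitude coordinates of $x'$.

At most $2s$ coordinates of $x$ exceed $\Delta$ in magnitude. So if $e$ is discarded, some $e'$ among $e$ and the kept coordinates has $|x_{e'}|\le\Delta$. Then $|x'_e|\le|x'_{e'}|\le2\Delta$, and hence $|x_e|\le3\Delta$. ∎

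**Lemma 5 (cf. [16]).** Let $Y_e\in[0,1]$ be $q$-wise independent. If $T\ge4q$ and $\mathbb E\sum_eY_e\le T/2$, then $\Pr[\sum_eY_e\ge T]\le(2/3)^q$.

*Proof.* Sum $Y_{e_1}\cdots Y_{e_q}$ over ordered tuples of distinct indices. The expectation of this sum is at most $(T/2)^q$. When $\sum_eY_e\ge T$, the sum is at least $(T-q)^q\ge(3T/4)^q$. Apply Markov's inequality. ∎

**Lemma 6 (random signs).** Fix $B\in\mathbb R^{n\times d}$ with entries of magnitude at most $b$ and at most $T$ nonzero entries in each row and column, where $T\ge q$. Fix $U\in\mathbb R^{n\times r}$ and $V\in\mathbb R^{d\times r}$ with orthonormal columns. Let $\chi$ be a matrix of $q$-wise independent uniform signs. With probability at least $1-2^{1-q}$,

$$\|\chi\circ B\|\le Cb\sqrt T\qquad\text{and}\qquad\|U^\top(\chi\circ B)V\|\le Cb\sqrt{r+q}.$$

*Proof.* Let $X(\chi)$ be either matrix. We have

$$\|X\|^q\le\operatorname{tr}\big((XX^\top)^{q/2}\big)\le n\|X\|^q.$$

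The trace is a polynomial of degree $q$ in the signs, so its expectation is the same for fully independent signs. At the cost of a factor $n^{1/q}\le2$ in $(\mathbb E\|X\|^q)^{1/q}$, we may therefore assume full independence.

By Jensen's inequality, at the cost of a further factor $\sqrt{\pi/2}$, we may replace $\chi$ by a standard Gaussian matrix $g$. The map $g\mapsto\|X(g)\|$ is $b$-Lipschitz. Gaussian concentration then gives

$$(\mathbb E\|X(g)\|^q)^{1/q}\le\mathbb E\|X(g)\|+Cb\sqrt q.$$

For the first matrix, Bandeira and van Handel [17, Theorem 3.1] prove

$$\mathbb E\|g\circ B\|\le C\Big(\max_i\|B_{i,*}\|_2+\max_j\|B_{*,j}\|_2+b\sqrt{\log n}\Big),$$

which is at most $Cb\sqrt T$.

For the second matrix, fix unit vectors $x,y\in\mathbb R^r$. Then $x^\top X(g)y$ is a centered Gaussian of variance $\sum_{ij}B_{ij}^2(Ux)_i^2(Vy)_j^2\le b^2$. The unit sphere has a $1/4$-net of size at most $9^r$, and $\|X(g)\|$ is at most twice the maximum of $x^\top X(g)y$ over pairs from the net. Thus $\mathbb E\|X(g)\|\le Cb\sqrt r$.

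Markov's inequality for the $q$-th moments finishes the proof. ∎

### 3.2 The algorithm

Let $s=\lceil C_0K^2nk\epsilon^{-1}\log_2^2n\rceil$ for a large constant $C_0$. In particular $s\ge4nq$. If $s\ge nd$, store $A$ exactly. Otherwise put $h=\lceil\log_2(2nd/s)\rceil$. Then

$$h\le\log_2n,\qquad 2^{-h}nd\le s/2,\qquad 2^\ell<2nd/s\ \text{ for }\ell<h. \tag{3}$$

**Before the stream.** Draw independent sign matrices $\chi_0,\dots,\chi_{h-1}$, each with $q$-wise independent uniform entries. Define

$$S_0=[n]\times[d],\qquad S_{\ell+1}=\{e\in S_\ell:\chi_\ell(e)=-1\}.$$

For each $\ell$, the events $\{e\in S_\ell\}$ are $q$-wise independent and have probability $2^{-\ell}$.

**During the stream.** Let $A_\ell$ be $A$ with the entries outside $S_\ell$ set to zero. For each $\ell=0,\dots,h$, maintain the sketch of Lemma 4 for $A_\ell$, using independent randomness.

**After the stream.** Recover $\widehat A_\ell$ and set its entries outside $S_\ell$ to zero. This does not increase the error in any entry. Form

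$$\widehat M=\sum_{\ell<h}2^\ell\,\chi_\ell\circ f(\widehat A_\ell)+2^hf(\widehat A_h).$$

Output the top $k$ left singular vectors $L$ of $\widehat M$, and $R=L^\top\widehat M$.

Each $\chi_\ell$ is generated by a random polynomial of degree less than $q$ over a field of characteristic two. It takes $O(q)$ words to store and $O(q)$ operations to evaluate. The total space is $O(s\log^2n)$ words, and an update takes $O(\log^2n)$ operations, as claimed.

### 3.3 Analysis

Write $F=\|M\|_F$. If $F=0$, then either $A=0$ or $\omega$ vanishes at a positive point. In the second case $\omega\equiv0$, so $f\equiv0$. Either way $\widehat M=M=0$. Assume from now on that $F>0$.

Since $f(0)=0$, we have $\chi_\ell\circ f(A_\ell)=f(A_\ell)-2f(A_{\ell+1})$. Telescoping gives

$$M=\sum_{\ell<h}2^\ell\chi_\ell\circ f(A_\ell)+2^hf(A_h).$$

Hence

$$E:=\widehat M-M=\sum_{\ell<h}\chi_\ell\circ B_\ell+B_h,\qquad B_\ell:=2^\ell\big(f(\widehat A_\ell)-f(A_\ell)\big). \tag{4}$$

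The matrix $B_\ell$ is supported on $S_\ell$. It is determined by $\chi_0,\dots,\chi_{\ell-1}$ and the randomness of the $\ell$-th recovery sketch. **In particular, $B_\ell$ is independent of $\chi_\ell$.**

**Lemma 7.** Each of the following statements fails with probability at most $n^{-10}+(2n+1)(2/3)^q$.

* (a) $B_h=0$.
* (b) For a given $\ell<h$, every row and column of $B_\ell$ has at most $T_\ell=2n\cdot2^{-\ell}$ nonzero entries, and every entry has magnitude at most $b_\ell=9KF\sqrt{2^\ell/s}$.

*Proof.* (a) By (3) and Lemma 5, $|S_h|<s$ except with probability $(2/3)^q$. Then $\Delta_s(A_h)=0$, so successful recovery is exact.

(b) By (3), $T_\ell>s/d\ge4q$. Applying Lemma 5 to each row and column of $S_\ell$ gives the sparsity bound.

For the entry bound, put

$$x=A_\ell,\qquad \Delta=\Delta_s(x),\qquad \tau=2^{1-\ell}F^2/s,\qquad Y_e=\min\{1,\ \omega(|x_e|)^2/\tau\}.$$

The $Y_e$ are $q$-wise independent. Since $\omega(|A_e|)\le|M_e|$, we have $\mathbb E\sum_eY_e\le2^{-\ell}F^2/\tau=s/2$. By Lemma 5, $\sum_eY_e<s$ except with probability $(2/3)^q$. We claim that this inequality forces

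$$\omega(\Delta)\le2\sqrt\tau. \tag{5}$$

Suppose (5) fails. Then $\Delta>0$. For $0<t\le\Delta$, monotonicity and subadditivity give $\omega(\Delta)\le\lceil\Delta/t\rceil\omega(t)\le2(\Delta/t)\omega(t)$. So for all $t\ge0$,

$$\omega(t)\ge\tfrac12\omega(\Delta)\min\{1,t/\Delta\}\ge\sqrt\tau\,\min\{1,t/\Delta\}.$$

Thus $\sum_eY_e\ge\sum_e\min\{1,x_e^2/\Delta^2\}$. The right side is at least $s$. Indeed, either $s$ coordinates of $x$ have magnitude at least $\Delta$, or all coordinates of $x_{-s}$ have magnitude below $\Delta$ and together contribute exactly $s$. This contradiction proves (5).

When recovery succeeds, admissibility and (5) give

$$|f(\hat x_e)-f(x_e)|\le K\omega(3\Delta)\le3K\omega(\Delta)\le6K\sqrt\tau.$$

Multiply by $2^\ell$ and use $6\sqrt2<9$. ∎

**Proof of Theorem 1.** Let $U,V,r,\theta$ be as in Section 2. They are not random.

For each $\ell<h$ separately, condition on $B_\ell$. This leaves the distribution of $\chi_\ell$ unchanged, so Lemma 6 applies whenever $B_\ell$ satisfies Lemma 7(b). Now take a union bound over the levels, which needs no independence between them. The total failure probability is at most

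$$(h+1)\big(n^{-10}+(2n+3)(2/3)^q\big)\le n^{-5}.$$

Outside this event, (4) gives

$$\|E\|\le C\sum_{\ell<h}b_\ell\sqrt{T_\ell}\le ChKF\sqrt{n/s}.$$

The $b_\ell$ grow geometrically, and $b_{h-1}\le CKFn/s$ by (3). So if $r\ge1$, then by (2),

$$\sqrt\theta\,\|U^\top EV\|\le C\sqrt{\theta(r+q)}\sum_{\ell<h}b_\ell\le C\sqrt{\theta rq}\;\frac{KFn}{s}\le C\sqrt q\,KF^2\,\frac ns .$$

If $r=0$, the left side is zero. Lemma 3 with $P=LL^\top$ and $\xi=0$ now gives

$$\|M-LR\|_F^2-\|M-[M]_k\|_F^2\le CK^2(h^2+\sqrt q)\frac{nk}sF^2\le\epsilon F^2$$

for large $C_0$. Also $\|M-LL^\top M\|_F\le\|M-LR\|_F$, because $L^\top M$ is the optimal right factor for $L$.

Finally, for large $C_0$ we have $\|E\|\le\frac12\sqrt{\epsilon/k}\,F$. By Weyl's inequality,

$$\|M-LR\|\le\|E\|+\sigma_{k+1}(\widehat M)\le\sigma_{k+1}(M)+2\|E\|.$$

This is the operator-norm bound. ∎

**Decoding in small space.** The matrix $\widehat M$ has $O(s\log n)$ nonzero entries. It can be built in $\widetilde O(nd)$ time within the stated space, by scanning the CountSketch estimates with a heap.

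An exact SVD is not needed for the Frobenius bound. Simultaneous iteration uses $O(nk)$ further numbers. After $O(\epsilon^{-1}\log n)$ steps, with probability $0.99$, it returns orthonormal $z_1,\dots,z_k$ with $\|z_i^\top\widehat M\|^2\ge\sigma_i(\widehat M)^2-\epsilon\,\sigma_{k+1}(\widehat M)^2$ for each $i$ [18]. Since $k\sigma_{k+1}(\widehat M)^2\le2F^2+2k\|E\|^2\le3F^2$, Lemma 3 applies with $\xi=3\epsilon F^2$. Rescaling $\epsilon$ gives the Frobenius bound.

## 4. The lower bound

### 4.1 Estimating many inner products

Alice holds $x_1,\dots,x_N\in\{\pm1\}^t$ and Bob holds $y_1,\dots,y_N\in\{\pm1\}^t$. All these vectors are independent and uniform. Define $G\in\mathbb R^N$ by $G_i=\langle x_i,y_i\rangle/\sqrt t$.

**Lemma 8.** Suppose a public-coin protocol, with any number of rounds, communicates at most $\Gamma$ bits. Suppose its transcript and coins determine $\widehat G$ with $\mathbb E\|\widehat G-G\|_2^2\le N/20$. Then $\Gamma\ge Nt/32$.

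*Proof.* Fix the coins so that the error bound still holds. Condition on a transcript $\pi$. By the rectangle property, Alice's and Bob's inputs remain independent.

Fix $i$. Let $C_x$ and $C_y$ be the conditional covariance matrices of $x_i$ and $y_i$. Write their conditional entropies, in bits, as $t(1-a_i)$ and $t(1-b_i)$. By the law of total variance,

$$t\operatorname{Var}(G_i\mid\pi)\ge\mathbb E[y_i^\top C_xy_i\mid\pi]\ge\operatorname{tr}(C_xC_y).$$

Add to $x_i$ an independent uniform point of $[-1,1]^t$. The resulting $2^t$ cubes have disjoint interiors. The sum therefore has differential entropy $t(2-a_i)$ and covariance $\Sigma_x=C_x+I/3$. The Gaussian maximizes entropy for a given covariance, so

$$(\det\Sigma_x)^{1/t}\ge\frac{16}{2\pi e}\,4^{-a_i}.$$

The same holds for $\Sigma_y=C_y+I/3$ with $b_i$. Applying the AM–GM inequality to the eigenvalues of $\Sigma_x^{1/2}\Sigma_y\Sigma_x^{1/2}$ gives

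$$\frac1t\operatorname{tr}(\Sigma_x\Sigma_y)\ge\Big(\frac{16}{2\pi e}\Big)^24^{-(a_i+b_i)}\ge0.87\cdot4^{-(a_i+b_i)}.$$

Both $C_x$ and $C_y$ have trace at most $t$, so $\operatorname{tr}(\Sigma_x\Sigma_y)\le\operatorname{tr}(C_xC_y)+7t/9$. Using $4^{-u}\ge1-u\ln4$, we conclude that

$$\operatorname{Var}(G_i\mid\pi)\ge0.09-1.25\,(a_i+b_i).$$

By subadditivity of entropy, $t\sum_i\mathbb E_\pi(a_i+b_i)$ is at most the mutual information between the inputs and the transcript. That is at most $\Gamma$. Hence

$$0.05N\ge\mathbb E\|\widehat G-G\|_2^2\ge\sum_i\mathbb E_\pi\operatorname{Var}(G_i\mid\pi)\ge0.09N-1.25\,\Gamma/t.$$

This gives $\Gamma\ge0.032\,Nt\ge Nt/32$. ∎

### 4.2 Proof of Theorem 2

**The instance.** Since $f(0)=0$ and $f$ is not linear, there are integers $z$ and $a$ with

$$\gamma:=\tfrac14\big(f(z+1)-2f(z)+f(z-1)\big)\ne0,\qquad f(a)\ne0.$$

For suitable constants $\alpha,\beta$ and all $x,y\in\{\pm1\}$,

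$$f\big(z+\tfrac{x+y}2\big)=\alpha+\beta(x+y)+\gamma xy. \tag{6}$$

Let $m$ be the largest power of two with $6m\le n$, so $m>n/12$. For a constant $\delta\in(0,1)$ chosen below, put

$$t=\lfloor\min\{\delta/\epsilon,\ d/(12k)\}\rfloor.$$

Then $kt\le m$ and $\epsilon t\le\delta$. By taking $c_f$ small, we can make $t$, and hence $m$, exceed any given constant.

Alice holds $X$ and Bob holds $Y$, independent uniform sign matrices of size $m\times kt$. Split the columns into $k$ groups of size $t$. Each pair consisting of a row and a group gives one pair $(x_i,y_i)$ of Section 4.1, so $N=mk$.

Let $J$ be the all-ones $m\times kt$ matrix. Let $H\in\{\pm1\}^{m\times kt}$ repeat the $j$-th column of an $m\times m$ Hadamard matrix throughout group $j$. Form $A$ by stacking the six blocks

$$zJ+\tfrac12(uX+vY)\quad(u,v\in\{\pm1\}),\qquad \tfrac a2(J+H),\qquad\tfrac a2(J-H),$$

and padding with zeros to size $n\times d$.

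In the first four blocks, Alice's part of the stream adds $(z-1)J+(J+uX)/2$, and Bob's part adds $(J+vY)/2$. Bob also adds the last two blocks. If $f(2)\ne2f(1)$, take $z=1$ and $a\in\{1,2\}$. The stream is then insertion-only with entries in $\{0,1,2\}$.

**A change of basis.** Apply the normalized $4\times4$ Hadamard transform across the first four blocks of $f(A)$, and the $2\times2$ transform across the last two. This is a fixed orthogonal map of $\mathbb R^n$. Applying it also to $L$ preserves (1). Discard the zero columns.

By (6), we now have $M=M_0+W$, where $M_0$ and $W$ occupy disjoint sets of rows:

* $M_0$ is known to both players and has blocks $2\alpha J$, $f(a)J/\sqrt2$ and $f(a)H/\sqrt2$.
* $W$ has blocks $2\beta X$, $2\beta Y$ and $2\gamma\,X\circ Y$.

Let $Q$ be the coordinate projection onto the rows of $W$. Let $Z\in\mathbb R^{kt\times k}$ have as its columns the normalized indicator vectors of the groups. Then

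$$M_0=M_0ZZ^\top,\qquad\sigma_k(M_0Z)^2\ge f(a)^2mt/2,\qquad\|M\|_F^2\le Cmkt. \tag{7}$$

The entries of $(X\circ Y)Z$ are exactly the numbers $G_i$.

Each of $X$, $Y$ and $X\circ Y$ is a uniform sign matrix with $m$ rows and at most $m$ columns. Such a matrix has norm at most $C\sqrt m$ with probability at least $1-2e^{-m}$ [19, Theorem 4.4.5]. Call the input *good* if all three do. On good inputs, $\|W\|^2\le Cm$.

**Claim.** On a good input, any $L$ satisfying (1) determines a vector $\widehat G$ with

$$\|\widehat G-G\|_2^2\le C_1N(\epsilon t+1/t),$$

where $C_1$ depends only on $f$.

*Proof.* Put

$$P=LL^\top,\qquad\kappa=\|PQ\|_F^2,\qquad\rho=\|(I-P)MZ\|_F^2.$$

Let $W'=M(I-ZZ^\top)$. By (7), $W'=W(I-ZZ^\top)$, so $QW'=W'$ and $\|W'\|^2\le Cm$.

Since $MZZ^\top$ has rank at most $k$, we have $\|M-[M]_k\|_F^2\le\|W'\|_F^2$. On the other hand,

$$\|(I-P)M\|_F^2=\rho+\|W'\|_F^2-\|PW'\|_F^2.$$

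Thus (1) implies

$$\rho\le\epsilon\|M\|_F^2+\|PQW'\|_F^2\le C\epsilon t\,mk+Cm\kappa. \tag{8}$$

We use (8) twice. First, $\kappa\le k$ and $\epsilon t\le1$ give $\rho\le Cmk$. Also $\|WZ\|_F^2\le k\|W\|^2\le Cmk$. Hence $\|(I-P)M_0Z\|_F^2\le Cmk$.

Let $Q_0$ project onto the $k$-dimensional column space of $M_0Z$. By the singular value bound in (7), $\|(I-P)Q_0\|_F^2\le Ck/t$. The ranges of $Q$ and $Q_0$ are orthogonal, and $P$ and $Q_0$ both have rank $k$. Therefore

$$\kappa\le k-\|PQ_0\|_F^2=\|(I-P)Q_0\|_F^2\le Ck/t.$$

Substituting this back into (8) gives $\rho\le Cmk(\epsilon t+1/t)$.

Since $QM=W$,

$$WZ-QPM_0Z=Q(I-P)MZ+QPWZ.$$

The squared Frobenius norm of the right side is at most $2\rho+2\kappa\|W\|^2\le Cmk(\epsilon t+1/t)$. The matrix $QPM_0Z$ can be computed from $L$ alone, and one block of $WZ$ is $2\gamma G$. Let $\widehat G$ be the corresponding block of $QPM_0Z$, divided by $2\gamma$. ∎

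**The protocol.** Choose $\delta$, and then $c_f$, so that $C_1(\epsilon t+1/t)\le1/400$. The players simulate a $p$-pass algorithm with $S$ bits of memory by exchanging its memory states, including the final one. This costs $2pS$ bits. On a good input, with probability at least $2/3$, they obtain an estimate within distance $\rho_0=\sqrt N/20$ of $G$.

Run a large constant number of independent copies. Select an estimate that is within $2\rho_0$ of more than half of the estimates, or select zero if there is none. If more than half are within $\rho_0$ of $G$, the selected estimate is within $3\rho_0$ of $G$. Finally, project it onto the ball of radius $2\sqrt N$ about the origin, and call the result $\widetilde G$. The projection does not increase the error when $\|G\|_2\le2\sqrt N$.

The $G_i$ are independent, with $\mathbb EG_i^2=1$ and $\mathbb EG_i^4\le3$. Thus $\mathbb E\|G\|_2^4\le3N^2$, and Chebyshev's inequality gives $\Pr[\|G\|_2>2\sqrt N]\le1/N$.

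With enough copies and $m$ large enough, it follows that $\|\widetilde G-G\|_2\le3\rho_0$ except with probability $\zeta=10^{-5}$. The squared error is always at most $8N+2\|G\|_2^2$. By Cauchy–Schwarz,

$$\mathbb E\|\widetilde G-G\|_2^2\le\frac{9N}{400}+8\zeta N+2\sqrt{3\zeta}\,N<\frac N{20}.$$

Lemma 8 now gives $pS=\Omega(Nt)=\Omega(mkt)=\Omega_f(\min\{nk/\epsilon,\,nd\})$. ∎

### 4.3 The additive term cannot be removed

One might hope to replace the additive error in Theorem 1 by a relative error. A disjointness reduction, in the spirit of the lower bounds in [2], rules this out.

**Proposition 9.** Let $f(x)=\log(1+|x|)$, let $k=2\le d$, and let $n$ be large. Suppose a $p$-pass turnstile algorithm achieves $\|M-LL^\top M\|_F\le\Lambda\|M-[M]_2\|_F$ with probability $2/3$, for any finite $\Lambda$. Then it uses $\Omega(nd/p)$ bits.

*Proof.* Let Alice and Bob hold $X,Y\in\{0,1\}^{n\times d}$ with at most one common $1$. Deciding whether there is a common $1$ requires $\Omega(nd)$ bits of randomized communication [20].

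Let $J$ be the all-ones matrix and put $A=2X+2Y-J$. Then $f(A)=(\log2)(J+X\circ Y)$. If there is a common $1$ in row $i$, this matrix has rank two. A successful $L$ must then span its column space, $\mathrm{span}\{\mathbf 1,e_i\}$. This plane contains no other standard basis vector, so $L$ identifies $i$. The players check that row using $O(d+\log n)$ further bits. They answer "disjoint" if no row is identified or the check finds nothing. ∎
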